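\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[centering]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sing}{Sing}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Terminal Fano varieties beyond the Sylvester bounds]{Terminal Fano varieties with volume and Fano index beyond the Sylvester bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $s_1=2,\ s_2=3,\ s_3=7,\dots$ be Sylvester's sequence. It has been conjectured that a terminal Fano variety of dimension $n\geq 4$ has anti-canonical volume at most $s_n^n/(s_n-1)^{n-2}$ and Fano index at most $\frac12(s_n-1)^2-1$. We disprove the first conjecture for every $n\geq 10$ and the second for every $n\geq 11$. The counterexamples are $\bQ$-factorial weighted hypersurfaces of Picard number one, and they exceed the conjectured bounds by factors doubly exponential in $n$.
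\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are defined over $\bC$. A \emph{Fano variety} is a normal projective variety $X$ such that $-K_X$ is $\bQ$-Cartier and ample. Its Picard number is written $\rho(X)$, its \emph{volume} is $(-K_X)^{\dim X}$, and its \emph{Fano index} is
\[
q(X)\coloneqq\max\{q\in\bZ \mid -K_X\sim_{\bQ}qA \text{ for some } A\in\Cl(X)\}.
\]
The $\bQ$-factorial terminal Fano varieties with $\rho(X)=1$ are the Mori fibre spaces over a point that occur in the minimal model program for smooth varieties.

By Birkar's boundedness theorem \cite{Bir21}, the volume and the Fano index of a terminal Fano variety are bounded in terms of the dimension. The optimal bounds are basic to any explicit classification. For $\bQ$-factorial terminal threefolds with $\rho(X)=1$, the Fano index is at most $19$ \cite{Suz04}, and in the non-Gorenstein case the volume is at most $125/2$ \cite{Pro07}. Sharp volume bounds for $\bQ$-factorial Gorenstein fourfolds with $\rho(X)=1$ were obtained recently in \cite{BY26}.

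In arbitrary dimension, the expected answers involve \emph{Sylvester's sequence} $s_1=2$, $s_{i+1}=s_i(s_i-1)+1$. Kasprzyk showed in \cite[Lemma 3.7]{Kas13} that
\[
\bP\left(1,1,\frac{s_n-1}{s_{n-1}},\dots,\frac{s_n-1}{s_1}\right)
\]
is terminal. It has been conjectured to have the largest volume among terminal Fano varieties of its dimension (see \cite[\S\,1]{Wan23}). In other words, a terminal Fano variety $X$ of dimension $n\geq4$ should satisfy
\begin{equation}\label{e.conj-vol}
(-K_X)^n\leq \frac{s_n^{\,n}}{(s_n-1)^{n-2}}.
\end{equation}
The right-hand side is less than $2(s_n-1)^2$, which is the largest volume of a canonical toric Fano variety of dimension $n\geq 4$ by \cite[Corollary 1.3]{BKN22}. Our first result shows that \eqref{e.conj-vol} fails by a wide margin.

\begin{thm}\label{t.volume}
For every $n\geq 10$ there is an $n$-dimensional $\bQ$-factorial Fano variety $X$ with terminal cyclic quotient singularities and $\rho(X)=1$ such that
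\[
(-K_X)^n>2^{2^{n-6}}\cdot 2(s_n-1)^2.
\]
\end{thm}

For the Fano index, Wang constructed a series of terminal weighted projective spaces whose four-dimensional member is $\bP(430,287,123,21,20)$, and conjectured that they are extremal \cite[Theorem 3.7 and Conjecture 3.8]{Wan23}. The conjecture says that a terminal Fano variety $X$ of dimension $n\geq 4$ satisfies
\begin{equation}\label{e.conj-index}
q(X)\leq \frac12(s_n-1)^2-1.
\end{equation}
This also fails.

\begin{thm}\label{t.index}
For every $n\geq 11$ there is an $n$-dimensional $\bQ$-factorial Fano variety $X$ with terminal singularities and $\rho(X)=1$ such that
\[
q(X)>2^{2^{n-7}}\cdot 2(s_n-1)^2.
\]
\end{thm}

These terminal varieties therefore exceed even the bound $(s_n-1)(2s_n-3)$ proposed for canonical Fano varieties in \cite[Conjecture 3.6]{Wan23}. That bound is known for threefolds \cite{JL25} and for $\bQ$-factorial toric varieties of Picard number one \cite{Liu26}.

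Our examples are weighted hypersurfaces with exponents of Sylvester type. Esser, Totaro and Wang \cite{ETW23} used such hypersurfaces to produce varieties of very small volume. We start from the K3 surface of degree $66$ in $\bP(33,22,6,5)$ \cite{IF00} and add Fermat terms to its equation. This lets us run the recursion $u\mapsto u(u+1)$ from the value $66$, in the dimension where the toric examples have only reached $s_4-1=42$. The singularities are controlled by Proposition \ref{p.criterion}, which reduces terminality to a condition on a second group of variables. Theorem \ref{t.volume} follows from the simplest choice of these variables.

Theorem \ref{t.index} needs more work. The varieties of Theorem \ref{t.volume} have Fano index far below \eqref{e.conj-index}. The usual way of squaring the index, as in \cite[Theorem 3.2]{Wan23}, creates singularities in codimension two. We avoid them by inserting a variable that does not occur in the equation and perturbing its weight. The resulting hypersurfaces are not quasi-smooth, so we check terminality on a toric resolution.

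\section{Preliminaries}

We refer to \cite{KM98} for singularities, to \cite{CLS11} for toric varieties, and to \cite{IF00} for weighted projective spaces. For a real vector $v$, we write $|v|$ for the sum of its coordinates, with their signs. Inequalities between vectors are meant coordinatewise.

\subsection{Sequences of Sylvester type}

For a positive integer $a$, set
\[
u_0(a)\coloneqq a,\qquad u_{i+1}(a)\coloneqq u_i(a)\bigl(u_i(a)+1\bigr).
\]
These sequences appear in Ambro's bounds for toric log Fano varieties \cite{Amb16}. Note that $s_n=u_{n-1}(1)+1$. Induction on $r$ gives
\begin{equation}\label{e.sylvester}
u_r(a)=a\prod_{i=0}^{r-1}\bigl(u_i(a)+1\bigr),\qquad
\sum_{i=0}^{r-1}\frac{1}{u_i(a)+1}=\frac1a-\frac1{u_r(a)}.
\end{equation}
Since $u_{i+1}(a)\geq u_i(a)^2$ and $s_{i+1}\leq s_i^2$, we also have, for $i\leq r$,
\begin{equation}\label{e.growth}
u_r(a)\geq u_i(a)^{2^{r-i}},\qquad s_r\leq s_i^{2^{r-i}}.
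\end{equation}

\subsection{Weighted hypersurfaces}\label{s.hypersurfaces}

Let $n\geq 3$, and let $w=(w_1,\dots,w_{n+2})$ be a vector of positive integers with greatest common divisor one. Let $F=\sum_m x^m$ be a sum of at least two monomials of $w$-degree $d$ whose exponent vectors are linearly independent. We write $m\in F$ if $m$ is one of these vectors. Set
\[
\cV\coloneqq\{v\in \bZ^{n+2}+\bQ w \mid \min_i v_i=0\}.
\]
For $v\in\cV$, define
\[
v(F)\coloneqq\min_{m\in F}\langle v,m\rangle,\qquad A(v)\coloneqq |v|-v(F).
\]
The standard basis vectors $\varepsilon_1,\dots,\varepsilon_{n+2}$ belong to $\cV$.

The terminality statement in the next lemma is a global form of Reid's criterion for non-degenerate hypersurfaces \cite[\S\,4]{Rei87}. We prove the version that we need.

\begin{lem}\label{l.toric}
Assume that the affine hypersurface $(F=0)\subset\bC^{n+2}$ is smooth in codimension three, that $|w|>d$, and that
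\begin{equation}\label{e.A}
A(v)>1\quad\text{for all } v\in\cV\setminus\{0,\varepsilon_1,\dots,\varepsilon_{n+2}\}.
\end{equation}
Then $X\coloneqq(F=0)\subset\bP(w)$ is an $n$-dimensional $\bQ$-factorial terminal Fano variety with $\rho(X)=1$, and
\[
q(X)=|w|-d,\qquad (-K_X)^n=\frac{d\,(|w|-d)^n}{w_1\cdots w_{n+2}}.
\]
\end{lem}

\begin{proof}
The toric variety $\bP\coloneqq\bP(w)$ has lattice $\bZ^{n+2}/\bZ w$, and its cones are generated by the proper subsets of $\{\varepsilon_i\}$. Modulo $\bQ w$, each lattice point has a unique representative in $\cV$, so we identify the lattice with $\cV$.

By \eqref{e.A}, we have $|v|>1$ for every non-zero $v\in \cV$ other than the $\varepsilon_i$. Hence each $\varepsilon_i$ is primitive, which means that $\bP$ is well-formed, and $\bP$ is terminal. In particular $\Sing(\bP)$ has codimension at least three in $\bP$, so it meets $X$ in codimension at least two in $X$.

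The ring $R\coloneqq\bC[x_1,\dots,x_{n+2}]/(F)$ is a complete intersection that is regular in codimension three. Its local rings are factorial by Grothendieck's theorem \cite[Expos\'e XI, Corollaire 3.14]{SGA2}. Being positively graded, $R$ is then a factorial domain \cite[Corollary 10.3]{Fos73}. Thus $X$ is normal and irreducible. Over $X\setminus\Sing(\bP)$ the punctured affine cone is a $\bC^*$-torsor, so $\Cl(X)=\bZ\cdot\cO_X(1)$. Adjunction on the same open set gives $\cO_X(-K_X)\cong\cO_X(|w|-d)$. This proves every assertion except terminality.

Let $\pi\colon Y\to\bP$ be a projective toric resolution such that $v\mapsto v(F)$ is linear on each cone of the fan of $Y$. Write $E_v$ for the exceptional divisor with primitive generator $v$. Pull back the linear system spanned by the monomials of $F$ and remove $\sum v(F)E_v$. The resulting system is base point free, so its general member is smooth and contains no toric divisor. Since the exponent vectors are linearly independent, the torus acts transitively on the members with all coefficients non-zero. Therefore the member $X'$ defined by $F$ is smooth and is the strict transform of $X$.

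We have
\[
K_Y=\pi^*K_{\bP}+\sum(|v|-1)E_v,\qquad X'=\pi^*X-\sum v(F)E_v.
\]
As $(K_{\bP}+X)|_X=K_X$, adjunction yields
\[
K_{X'}=(\pi|_{X'})^*K_X+\sum\bigl(A(v)-1\bigr)E_v|_{X'}.
\]
Since $\bP$ is $\bQ$-factorial, the exceptional locus of $\pi$ is the union of the $E_v$. So every exceptional divisor of the resolution $X'\to X$ is a component of some $E_v|_{X'}$, and it has positive discrepancy by \eqref{e.A}. Hence $X$ is terminal.
\end{proof}

\section{Terminal Fano hypersurfaces}

\subsection{An inequality for the degree 66 tower}\label{s.tower}

Consider the polynomial
\[
h\coloneqq x_1^2+x_2^3+x_3^{11}+x_3x_4^{12},
\]
which has degree $66$ for the weights $c\coloneqq(33,22,6,5)$. Its exponent vectors are linearly independent, and $(1,1,1,1)$ is a convex combination of them with positive coefficients:
\begin{equation}\label{e.barycentric}
(1,1,1,1)=\tfrac12(2,0,0,0)+\tfrac13(0,3,0,0)+\tfrac1{12}(0,0,11,0)+\tfrac1{12}(0,0,1,12).
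\end{equation}

Fix an integer $r\geq2$ and set
\[
a_i\coloneqq u_{i-1}(66)+1\quad(1\leq i\leq r),\qquad U\coloneqq u_r(66),\qquad k\coloneqq \frac{U}{66}=a_1\cdots a_r.
\]
Thus $a_1=67$, $a_2=4423$, $a_3=19558507$, and so on. The polynomial
\[
G\coloneqq h+y_1^{a_1}+\dots+y_r^{a_r}
\]
has degree $U$ for the weights
\[
\omega\coloneqq\left(33k,22k,6k,5k,\frac U{a_1},\dots,\frac U{a_r}\right).
\]
Its only critical point is the origin of $\bC^{r+4}$. By \eqref{e.sylvester},
\begin{equation}\label{e.omega}
\sum_{i=1}^r\frac{U}{a_i}=k-1,\qquad |\omega|=U+k-1.
\end{equation}

\begin{lem}\label{l.key}
Let $s\geq 0$ be a real number. Let $p\in\bZ^{r+4}$ and $M\in\bZ$ satisfy
\[
p\leq s\omega\quad\text{and}\quad\langle p,m\rangle\leq M\ \text{ for all } m\in G.
\]
If $(p,M)\neq(0,0)$, then
\[
ks+M-|p|\geq1.
\]
\end{lem}

\begin{proof}
Write $p=(p',p'')\in\bZ^4\times\bZ^r$. By \eqref{e.barycentric} we have $|p'|\leq M$. By \eqref{e.omega} we have $|p''|\leq (k-1)s$. These two inequalities prove the lemma when $|p'|\leq M-1$.

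Suppose that $|p'|=M$. We must show that $ks-|p''|\geq 1$. The coefficients in \eqref{e.barycentric} are positive, so $\langle p',m\rangle=M$ for all $m\in h$. Hence $p'=jc$ with $j=M/66$. The entries of $c$ have no common factor, so $j\in\bZ$, and $p\leq s\omega$ gives $j\leq ks$. The monomials $y_i^{a_i}$ give $p''_i\leq 66j/a_i$. Summing and using \eqref{e.omega}, we obtain
\begin{equation}\label{e.tail}
|p''|\leq j\left(1-\frac1k\right).
\end{equation}

If $j\geq1$, then \eqref{e.tail} gives $|p''|\leq j-1\leq ks-1$. If $j\leq-1$, then it gives $|p''|\leq-1$, because $k>1$. If $j=0$, then $p'=0$, $M=0$ and $p''\leq0$. By assumption $p''\neq0$, so again $|p''|\leq -1$. In all three cases $ks-|p''|\geq1$.
\end{proof}

\subsection{A criterion for terminality}

We keep the notation of \S\,\ref{s.tower} and add variables $z_0,\dots,z_l$, where $l\geq 1$, with positive integer weights $b=(b_0,\dots,b_l)$. Set
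\[
e\coloneqq b_1+\dots+b_l.
\]
The weight $b_0$ is left out of this sum. The variable $z_0$ serves to make the discrepancies strictly positive, like the extra coordinate in Wang's criterion for quotient singularities \cite[Lemma 3.1]{Wan23}.

Let $g(z_0,\dots,z_l)$ be a sum of monomials of $b$-degree $eU$ with linearly independent exponent vectors. Both main theorems come from the following statement.

\begin{prop}\label{p.criterion}
Assume the following conditions.
\begin{enumerate}
\item[(i)] $\gcd(b_1,\dots,b_l)=1$ and $\gcd(b_0,ek)=1$.
\item[(ii)] Whenever a real number $s>0$ and a non-zero vector $\lambda=(\lambda_0,\dots,\lambda_l)$ in $\bZ^{l+1}+\bZ\frac be$ satisfy
\[
\lambda_1+\dots+\lambda_l=0,\qquad \lambda+\frac se\,b\geq0,\qquad \langle\lambda,m\rangle\geq0\ \text{ for all } m\in g,
\]
we have $\lambda_0+ks\geq1$.
\end{enumerate}
Then
\[
X\coloneqq(G+g=0)\subset\bP(e\omega,b)
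\]
is a $\bQ$-factorial terminal Fano variety of dimension $n=r+l+3$ with $\rho(X)=1$, and
\[
q(X)=ek+b_0.
\]
Its volume is given by the formula in Lemma \ref{l.toric}.
\end{prop}

\begin{proof}
We apply Lemma \ref{l.toric} with $F=G+g$, $w=(e\omega,b)$ and $d=eU$. By \eqref{e.omega} we have $|w|-d=ek+b_0$. The singular locus of the affine hypersurface lies in $(x=y=0)$, so it has codimension at least $r+3\geq 4$ in that hypersurface. It remains to check \eqref{e.A}. Let $v\in\cV$ be non-zero with $A(v)\leq1$. We show that $v$ is a standard basis vector.

\medskip
\textbf{Step 1.} \emph{A formula for $A(v)$.} Choose $t\in\bQ$ with $v-tw\in\bZ^{n+2}$, and let $s\in[0,1)$ be the fractional part of $te$. Then
\[
v=\left(s\omega-p,\ \frac se\,b+\lambda\right)\quad\text{with}\quad p\in\bZ^{r+4},\quad\lambda\in\bZ^{l+1}+\bZ\frac be.
\]
Let $v_0\coloneqq\lambda_0+sb_0/e\geq 0$ be the $z_0$-coordinate of $v$, and set $\sigma\coloneqq\lambda_1+\dots+\lambda_l$. By the definition of $e$, the number $\sigma$ is an integer. The coordinates of $v$ at $z_1,\dots,z_l$ add up to $s+\sigma$. They are non-negative and $s<1$, so $\sigma\geq0$.

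For every $m\in F$ we have $\langle v,m\rangle\equiv td\equiv sU \pmod{\bZ}$. Thus $v(F)=sU-M$ for an integer $M$, and
\begin{equation}\label{e.M}
\langle p,m\rangle\leq M\ \text{ for } m\in G,\qquad \langle\lambda,m\rangle\geq-M\ \text{ for } m\in g.
\end{equation}
By \eqref{e.omega} we have $|v|=s(U+k)-|p|+\sigma+v_0$. Therefore
\begin{equation}\label{e.formula}
A(v)=\bigl(ks+M-|p|\bigr)+\sigma+v_0.
\end{equation}

\textbf{Step 2.} \emph{The number $t$ is an integer.} Suppose first that $(p,M)\neq(0,0)$ or $\sigma\geq1$. Since $v\geq0$, we have $p\leq s\omega$. So Lemma \ref{l.key}, \eqref{e.M} and \eqref{e.formula} give $A(v)\geq1+v_0$. It follows that $A(v)=1$ and $v_0=0$. The second equality implies $tb_0\in\bZ$. Moreover, \eqref{e.formula} now shows that $ks\in\bZ$, that is, $tek\in\bZ$. As $\gcd(b_0,ek)=1$, we get $t\in\bZ$.

Suppose next that $p=0$ and $M=\sigma=0$. If $s>0$, then $\lambda\neq0$, because some coordinate of $v$ vanishes. By \eqref{e.M}, condition (ii) applies to $(s,\lambda)$ and gives
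\[
A(v)=ks+\lambda_0+\frac{sb_0}{e}>1,
\]
a contradiction. So $s=0$, and the coordinates of $v$ at $z_1,\dots,z_l$ all vanish. Then $tb_i\in\bZ$ for $1\leq i\leq l$, and (i) gives $t\in\bZ$.

\medskip
\textbf{Step 3.} \emph{Conclusion.} By Step 2, the vector $v$ is integral. By \eqref{e.barycentric}, the number $v(F)$ is at most the sum of the four $x$-coordinates of $v$. Since $A(v)\leq1$, the remaining coordinates add up to at most one. In particular the $y_1$-coordinate or the $y_2$-coordinate vanishes, so $v(F)=0$. Then $|v|=A(v)\leq1$, and $v$ is a standard basis vector.
\end{proof}

\subsection{Proof of Theorem \ref{t.volume}}

\begin{prop}\label{p.volume}
Let $n\geq6$ and take $r=n-4$ in \S\,\ref{s.tower}. Then
\[
X\coloneqq\bigl(G+z_0^U+z_1^U=0\bigr)\subset\bP(\omega,1,1)
\]
is an $n$-dimensional $\bQ$-factorial Fano variety with terminal cyclic quotient singularities and $\rho(X)=1$. Moreover,
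\[
q(X)=k+1,\qquad(-K_X)^n=\frac{(k+1)^n}{5\cdot66^{n-3}\,k^{n-2}}.
\]
\end{prop}

\begin{proof}
We use Proposition \ref{p.criterion} with $l=1$, $b=(1,1)$ and $e=1$. Condition (i) is clear. In condition (ii), the vector $\lambda$ is integral and non-zero, with $\lambda_1=0$ and $\lambda_0\geq0$. Hence $\lambda_0\geq1$, as required. The affine cone over $X$ is smooth away from its vertex, so $X$ has cyclic quotient singularities.

The product of the weights is
\[
33\cdot22\cdot6\cdot5\cdot k^4\cdot\frac{U^r}{a_1\cdots a_r}=5\cdot66^2\,k^3\,U^{n-4}.
\]
The degree is $U=66k$, and the formula for the volume follows.
\end{proof}

\begin{example}
For $n=6$ we obtain the terminal Fano hypersurface
\[
x_1^2+x_2^3+x_3^{11}+x_3x_4^{12}+y_1^{67}+y_2^{4423}+z_0^{19558506}+z_1^{19558506}=0
\]
in $\bP(9779253,6519502,1778046,1481705,291918,4422,1,1)$. Along the locus $y_1=z_0=z_1=0$, its generic transversal singularity is $\frac1{67}(-1,1,1)$. Its volume is still well below \eqref{e.conj-vol}. Four more steps of the recursion are needed to overcome the power of $66$ in the denominator.
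\end{example}

\begin{proof}[Proof of Theorem \ref{t.volume}]
Let $n\geq10$ and let $X$ be as in Proposition \ref{p.volume}. Then
\[
(-K_X)^n>\frac{k^2}{5\cdot66^{n-3}}=\frac{2U^2}{10\cdot66^{n-1}}.
\]
We have $u_1(66)=4422$ and $s_5=1807$. So \eqref{e.growth} gives $U\geq4422^{2^{n-5}}$ and $s_n\leq1807^{2^{n-5}}$. Since $(4422/1807)^4>2.4^4>32$, it follows that
\[
U^2>32^{2^{n-6}}s_n^2.
\]
Finally, $16^{2^{n-6}}>10\cdot66^{n-1}$. For $n=10$ this holds because $2^{64}>10^{19}>10\cdot 66^9$. When $n$ increases by one, the left-hand side is squared, while the right-hand side is only multiplied by $66$. The three inequalities together give $(-K_X)^n>2^{2^{n-6}}\cdot2s_n^2$.
\end{proof}

\section{Terminal Fano varieties with large Fano index}

By Proposition \ref{p.criterion}, a large Fano index requires a large value of $e$. This makes the lattice in condition (ii) finer, so the condition becomes harder to satisfy. We choose the weights so that $b_0$ is determined modulo $e$ by $b_1$ and $b_2$, through a relation with comparatively small coefficients. This relation yields an integer-valued linear form on the lattice, and condition (ii) follows by considering its sign. Taking two consecutive smallest weights and slightly lowering one large weight is modelled on Wang's weighted projective spaces \cite[Theorem 3.7]{Wan23}.

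Keep the notation of \S\,\ref{s.tower}, and fix $l\geq2$. We start a second sequence of Sylvester type at $V_0\coloneqq(k+1)U$ and set
\[
n_i\coloneqq u_{i-3}(V_0)+1\quad(3\leq i\leq l),\qquad V\coloneqq u_{l-2}(V_0)=V_0\,n_3\cdots n_l.
\]
Define the positive integers
\[
P\coloneqq\frac V{k+1}=U\,n_3\cdots n_l,\qquad d\coloneqq P(V-1),\qquad e\coloneqq\frac dU.
\]
The weights of $z_0,\dots,z_l$ are
\begin{equation}\label{e.weights}
b_0\coloneqq P-1,\qquad b_1\coloneqq P,\qquad b_2\coloneqq\frac{ke-1}{k+1},\qquad b_i\coloneqq\frac d{n_i}\quad(3\leq i\leq l),
\end{equation}
and the polynomial is
\[
g\coloneqq z_0^{V}z_1^{k}+z_1^{V-1}+z_3^{n_3}+\dots+z_l^{n_l}.
\]
The variable $z_2$ does not occur in $g$, and the exponent vectors of $g$ are linearly independent.

\begin{lem}\label{l.arithmetic}
The $b_i$ are positive integers with $b_1+\dots+b_l=e$, and $g$ has $b$-degree $d=eU$. Moreover, condition \textup{(i)} of Proposition \ref{p.criterion} holds, and
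\begin{equation}\label{e.relation}
b_0-b_1-(k+1)b_2=-ke.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{e.sylvester},
\[
b_1+\sum_{i=3}^lb_i=P+\frac d{V_0}-\frac dV=\frac{V}{k+1}+\frac{e}{k+1}-\frac{V-1}{k+1}=\frac{e+1}{k+1}=e-b_2.
\]
This proves the formula for the sum. The weights other than $b_2$ are clearly integers, so $b_2$ is an integer as well.

The first monomial of $g$ has degree
\[
V(P-1)+kP=VP-(k+1)P+kP=d.
\]
The other monomials have degree $d$ by definition. The relation \eqref{e.relation} is immediate from \eqref{e.weights}.

A common divisor of $b_1,\dots,b_l$ divides $ke-(k+1)b_2=1$. Since $ek$ divides $d=P(V-1)$, it remains to see that $b_0=P-1$ is coprime to $V-1$. We have $V-1=(k+1)(P-1)+k$, and $k$ divides $P$. Hence
\[
\gcd(P-1,V-1)=\gcd(P-1,k)=1.\qedhere
\]
\end{proof}

\begin{prop}\label{p.index}
With the choices above, $X\coloneqq(G+g=0)\subset\bP(e\omega,b)$ is a $\bQ$-factorial terminal Fano variety of dimension $r+l+3$ with $\rho(X)=1$, and
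\[
q(X)=\frac{P(V-1)}{66}+P-1>\frac{V^2}{66(k+1)}.
\]
\end{prop}

\begin{proof}
By Lemma \ref{l.arithmetic}, only condition (ii) of Proposition \ref{p.criterion} is left to check. Let $s>0$ and $\lambda\neq0$ be as in that condition. The monomials of $g$ give
\begin{equation}\label{e.signs}
V\lambda_0+k\lambda_1\geq0,\qquad\lambda_1\geq0,\qquad\lambda_i\geq0\quad(3\leq i\leq l).
\end{equation}
Set $\theta\coloneqq-\lambda_2$. Then
\[
\theta=\lambda_1+\lambda_3+\dots+\lambda_l\geq\lambda_1\geq0.
\]
By \eqref{e.relation}, the linear form $\lambda_0-\lambda_1-(k+1)\lambda_2$ takes integer values on $\bZ^{l+1}+\bZ\frac be$. Thus
\[
\nu\coloneqq\lambda_0-\lambda_1+(k+1)\theta\in\bZ.
\]

Suppose that $\nu\leq0$. Then $\lambda_0\leq\lambda_1-(k+1)\theta\leq-k\theta$, and \eqref{e.signs} gives
\[
0\leq V\lambda_0+k\lambda_1\leq-k(V-1)\theta.
\]
So $\theta=0$, and hence $\lambda_1=\dots=\lambda_l=0$. The same two inequalities then force $\lambda_0=0$. This contradicts $\lambda\neq0$.

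Therefore $\nu\geq1$, and $\lambda_0\geq1-(k+1)\theta$. On the other hand, the inequality $\lambda_2+sb_2/e\geq0$ gives
\[
(k+1)\theta\leq\frac{s(ke-1)}{e}<ks.
\]
It follows that $\lambda_0+ks>1$, which proves condition (ii).

Proposition \ref{p.criterion} now applies, and $q(X)=ek+b_0=d/66+P-1$. This is greater than $PV/66=V^2/(66(k+1))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.index}]
Let $n\geq11$. We apply Proposition \ref{p.index} with $r=3$ and $l=n-6$. Then $V=u_{n-8}(V_0)$ and
\[
k=67\cdot4423\cdot19558507=5795987522887.
\]
Consequently,
\[
V_0>66k^2>2.2\cdot10^{27},\qquad 132(k+1)<10^{15}<9^{16}\leq 9^{2^{n-7}}.
\]
By \eqref{e.growth} we have $s_8\leq1807^8<1.14\cdot10^{26}$, so $V_0>19s_8$. Applying \eqref{e.growth} again, we get
\[
V^2\geq V_0^{2^{n-7}}>19^{2^{n-7}}s_8^{2^{n-7}}\geq19^{2^{n-7}}s_n^2.
\]
Therefore
\[
q(X)>\frac{2V^2}{132(k+1)}>\left(\frac{19}{9}\right)^{2^{n-7}}\cdot2s_n^2>2^{2^{n-7}}\cdot2(s_n-1)^2.\qedhere
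\]
\end{proof}

\begin{rem}
\begin{enumerate}
\item The bounds \eqref{e.conj-vol} and \eqref{e.conj-index} are both of order $s_n^2$, and even this exponent is too small. Indeed,
\[
\frac{\log4422}{\log1807}>1.119,\qquad\frac{\log (2.2\cdot10^{27})}{\log (1.14\cdot 10^{26})}>1.049.
\]
So for all large $n$, the estimates above give $(-K_X)^n>s_n^{2.23}$ in Theorem \ref{t.volume} and $q(X)>s_n^{2.09}$ in Theorem \ref{t.index}. We do not claim that our examples are extremal.

\item None of the varieties in Proposition \ref{p.criterion} is Gorenstein. The general point of the surface $(y=z=0)\subset X$ has stabiliser of order $ek$, which is coprime to $q(X)$. The examples thus have no bearing on Nill's conjectural volume bound for Gorenstein canonical Fano varieties \cite[Conjecture 2.1]{Nil07}.

\item Our results do not decide \eqref{e.conj-vol} for $4\leq n\leq9$, or \eqref{e.conj-index} for $4\leq n\leq10$.
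\end{enumerate}
\end{rem}

\end{document}
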